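\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{Equivariant spectral triples of minimal multiplicity for $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected compact semisimple Lie group and let $0<q<1$. For every $m$ we determine the $K$-homology classes of the equivariant spectral triples on $m$ copies of $L_2(G_q)$. Two copies always suffice to represent every multiple of the fundamental class, by a regular triple of optimal summability, and no other class occurs for any $m$. On one copy, every equivariant Dirac operator has trivial sign unless $G=SU(2)$. The construction also gives equivariant triples with nontrivial class on a large family of quantum homogeneous spaces. For the quantized orbit of any highest weight vector it needs only one copy of the $L_2$ space.
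\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

\section{Introduction}
The fundamental class of a compact Lie group $G$ is represented by a translation invariant operator, the Dirac operator. To make room for Clifford multiplication, this operator acts on $2^{\lfloor\dim G/2\rfloor}$ copies of $L_2(G)$. One can ask how many copies are needed when $G$ is replaced by its deformation $G_q$. Chakraborty and Pal~\cite{cp1} discovered that for $SU_q(2)$ a single copy carries equivariant spectral triples in all odd $K$-homology classes, and Connes~\cite{co} worked out the local index formula for one of them.

In~\cite{cp2}, Chakraborty and Pal turned to $SU_q(\ell+1)$, $\ell>1$. They found the fastest possible growth of the singular values. Working with operators diagonal in the Gelfand--Tsetlin basis, they showed that the sign is trivial on one copy of the $L_2$ space. They then wrote down operators with nontrivial sign on several copies, and left open whether these have nontrivial class. For the odd dimensional quantum spheres they obtained a nontrivial class on one copy (see also~\cite{cp3,ps}). A related even triple for $U_q(2)$ is due to Guin and Saurabh~\cite{gs}. The strongest existence result for general $G$ that we know of is that of Neshveyev and Tuset~\cite{nt1,nt2}. Using a Drinfeld twist, they built a Dirac operator on $2^{\lfloor\dim G/2\rfloor}$ copies of $L_2(G_q)$, and proved that its class $[G_q]$ corresponds to the classical fundamental class.

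Here we settle the multiplicity question for all $G$. Let $\ell$ be the rank of $G$, and let $\mathcal S_m$ be the set of classes of equivariant spectral triples, even or odd, on $L_2(G_q)\otimes\bbc^m$. We prove in theorem~\ref{main} that
\begin{equation}\label{answer}
\mathcal S_m=\begin{cases}
\bbz[G_q]&\text{if $\ell=1$, or $\ell$ is odd and $m\ge2$, or $\ell$ and $m$ are even,}\\
\{0\}&\text{otherwise.}
\end{cases}
\end{equation}
So the least multiplicity is $2$ in every rank above one. This replaces $16$ for $SU_q(3)$, and $2^{124}$ in type $E_8$. Our triples are regular, and their absolute value is the optimal operator found in~\cite{cp2}. Like those of~\cite{cp2}, they are equivariant on one side only, whereas the operator of~\cite{nt1} is equivariant on both sides and isospectral. The operators proposed in~\cite{cp2} for $SU_q(\ell+1)$ turn out to have zero class.

The construction rests on the fact that, far from the walls of the Weyl chamber, the projection onto highest weight vectors commutes with the algebra up to exponentially small terms. It is an analogue of the Szeg\H{o} projection, and of the projection onto a free plane in~\cite{cp2}. We multiply it by a Bott symbol on the set of directions in the chamber. The matrices needed for the symbol can be placed inside $L_2(G_q)$, because there are arbitrarily many mutually orthogonal, equivalent projections of this kind. The underlying estimate also gives the asymptotics of Clebsch--Gordan coefficients conjectured by Bhattacharjee, Giselsson and Neshveyev~\cite{bgn} (remark~\ref{bgn}).

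Section~2 fixes conventions. In section~3 we see which classes equivariance allows. Section~4 contains the basic estimate, section~5 the construction, and section~6 the computation of an index. In section~7 we study the singular values and the sign of an arbitrary equivariant Dirac operator, and in section~8 we prove~\eqref{answer}. Section~9 records what the construction gives for homogeneous spaces.

\section{Preliminaries on $G_q$}
Throughout, $G$ is a simply connected compact semisimple Lie group of rank $\ell\ge1$, and $0<q<1$. Write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $\rho=\sum\omega_i$, $P$ for the weight lattice, $P_+$ for the dominant weights and $w_0$ for the longest Weyl group element. The invariant form is scaled so that the $d_i=(\alpha_i,\alpha_i)/2$ are positive integers, and $q_i=q^{d_i}$. For $\lambda=\sum\lambda_i\omega_i\in P\otimes\bbr$, put
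\[
|\lambda|=\sum|\lambda_i|,\qquad \cas(\lambda)=(\lambda,\lambda+2\rho).
\]
We write $\beta\ge0$ if $\beta$ is a sum of simple roots. The letter $C$ stands for constants independent of $\lambda$.

The algebra $U_q\mathfrak g$ has the usual generators $E_i,F_i,K_i^{\pm1}$, with $[E_i,F_i]=(K_i-K_i^{-1})/(q_i-q_i^{-1})$, $K_i^*=K_i$ and $E_i^*=F_iK_i$. Its coproduct is given by
\begin{equation}\label{cop}
K_i\mapsto K_i\otimes K_i,\qquad E_i\mapsto E_i\otimes K_i+1\otimes E_i .
\end{equation}
This is opposite to the coproduct in~\cite{nt3,nt4}; the Cartan involution identifies the two resulting quantum groups. Modules are finite dimensional and unitary, with weights in $P$, and $K_i$ acts on weight $\tau$ by $q^{(\tau,\alpha_i)}$. The irreducible module $V_\lambda$ has a unit highest weight vector $\xi_\lambda$. If $V_\nu$ occurs in $V\otimes V_\lambda$, then $\nu-\lambda$ is a weight of $V$.

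\paragraph{The $R$-matrix.}
On $V\otimes V'$ there is an operator $R$ whose composition with the flip is an intertwiner, with the following standard properties (\cite{ks,nt4}; our $R$ is the inverse of that of~\cite{nt4}).
\begin{itemize}
\item[(R1)] For weight vectors $v,v'$, the vector $q^{-(\wt v,\wt v')}v\otimes v'$ equals $R(v\otimes v')$ if $v'$ is a highest weight vector, and equals $R^*(v\otimes v')$ if $v'$ is a lowest weight vector.
\item[(R2)] On the isotypic component of type $\nu$ in $V_\mu\otimes V_\lambda$, the operator $R^*R$ is the scalar $q^{\cas(\mu)+\cas(\lambda)-\cas(\nu)}$.
\end{itemize}

\paragraph{The $L_2$ space.}
The Hopf $*$-algebra $(\cla,\Delta)$ of $G_q$ is spanned by the coefficients $C^V_{\zeta,\xi}=\langle\,\cdot\,\xi,\zeta\rangle$, which multiply by
$C^V_{\zeta,\xi}C^{V'}_{\zeta',\xi'}=C^{V\otimes V'}_{\zeta\otimes\zeta',\xi\otimes\xi'}$. Its completion $A=C(G_q)$ acts on $L_2(G_q)$ by left multiplication, and the Haar state $h$ is faithful on $A$. We have $L_2(G_q)=\bigoplus_\lambda\clh_\lambda$, where $\clh_\lambda\cong\overline V_\lambda\otimes V_\lambda$ is spanned by the coefficients $C^\lambda_{\zeta,\xi}$ of $V_\lambda$. When $\zeta$ runs through an orthonormal basis of weight vectors and $\xi$ through an orthonormal basis, these coefficients are orthogonal, and
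\begin{equation}\label{orth}
\|C^\lambda_{\zeta,\xi}\|_2^2=\frac{q^{-(2\rho,\wt\zeta)}}{\dim_qV_\lambda},\qquad
\dim_qV_\lambda=q^{-(2\rho,\lambda)}\prod_{\alpha>0}\frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}.
\end{equation}
Let $Z_\lambda$ be the projection onto $\clh_\lambda$, and put $\Dt=\sum|\lambda|Z_\lambda$. For $SU_q(\ell+1)$ this is the operator $\Dt$ of~\cite{cp2}.

\paragraph{Homogeneous spaces.}
Fix a proper subset $S$ of $\{1,\dots,\ell\}$ and a subgroup $L$ of $\bigoplus_{i\notin S}\bbz\omega_i$. Put
\[
d=\rank L,\qquad L_+=L\cap P_+,\qquad \delta(\lambda)=\min_{i\notin S}\lambda_i .
\]
We always assume that
\begin{equation}\label{ample}
\text{there is a $\gamma\in L$ with $\delta(\gamma)\ge1$.}
\end{equation}
The pair $(S,L)$ defines a subgroup $H$ of $G$, generated by the root $SU(2)$'s for $i\in S$ and the annihilator of $L$ in the maximal torus, and a quantum homogeneous space $X=G_q/H_q$ (\cite[\S\S1--2]{nt3}). For a module $V$, the space $V^H$ of invariant vectors is spanned by the vectors with weight in $L$ that are killed by $E_i$ for all $i\in S$. The $C^V_{\zeta,\xi}$ with $\xi\in V^H$ span a $*$-algebra $\cla_X$, with closures $A_X\subseteq A$ and $L_2(X)\subseteq L_2(G_q)$. The group itself is the case $S=\emptyset$, $L=P$, $d=\ell$.

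\section{Equivariance}
The left regular representation is the unitary $U$ on the Hilbert $A$-module $A\otimes L_2(X)$ given by $a\otimes b\mapsto\Delta(b)(a\otimes1)$. It satisfies $U(1\otimes b)U^*=\Delta(b)$. The right regular representation is used in~\cite{cp2}. This makes no difference, since $A$ has a $*$-automorphism that reverses the coproduct.

\begin{dfn}
An \textbf{equivariant Dirac operator of multiplicity $m$} on $X$ is a self-adjoint operator $D$ on $L_2(X)\otimes\bbc^m$ with compact resolvent, which commutes with $U$ and has bounded commutators with $\cla_X$. In the even case, the grading is required to commute with $U$ and $\cla_X$. We call $D$ \textbf{$p$-summable} if $|D|$ has $O(t^p)$ eigenvalues in $[0,t]$.
\end{dfn}

A family $x=(x_\lambda)\in\prod_\lambda B(V_\lambda)$ acts on every module $V$, by an operator $x_V$. Put $\partial(x)C^V_{\zeta,\xi}=C^V_{\zeta,x_V\xi}$. The representation $U$ acts irreducibly on the first factor of $\clh_\lambda$. So the equivariant operators on $L_2(G_q)\otimes\bbc^m$ are the $\partial(x)$ with $x_\lambda\in B(V_\lambda\otimes\bbc^m)$. We do not assume that $x_\lambda$ is diagonal in any preferred basis.

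We need the following result from~\cite[\S1]{nt2}, which extends work of Nagy~\cite{na}. The nuclear algebras $A_s=C(G_s)$, $s\in[q,1]$, form a continuous field, with section algebra $\Gamma$, and every evaluation $\Gamma\to A_s$ is a $KK$-equivalence. Moreover, $\Gamma$ is densely spanned over $C[q,1]$ by sections $(a^s)_s$, where $a$ is a regular function on $G$, and $\Delta_s(a^s)=\sum a_{(1)}^s\otimes a_{(2)}^s$. The \textbf{fundamental class} $[G_q]\in K^\ell(A)$ is the image of the class of the Dirac operator of $G$ under the resulting equivalence. Indices of $K$-groups are read modulo $2$.

\begin{ppsn}\label{cyclic}
The class of any equivariant Dirac operator on $G_q$ lies in $\bbz[G_q]$.
\end{ppsn}
\begin{proof}
Let $\varphi$ be the class of $D$, and $F$ the bounded transform of $D$. The unitary $U$ commutes with $1\otimes F$. It therefore identifies the two Kasparov $(A,A)$-modules with operator $1\otimes F$ on which $b\in A$ acts by $1\otimes b$ and by $\Delta(b)$. Hence
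\begin{equation}\label{invt}
(\id\otimes\varphi)_*\Delta_*(y)=\langle\varphi,y\rangle[1],\qquad y\in K_*(A).
\end{equation}

We next check that $(\Delta_s)_*$ does not depend on $s$. Let $\Gamma_2$ be the restriction of the $C([q,1]^2)$-algebra $\Gamma\otimes\Gamma$ to the diagonal. Its fibres are the $A_s\otimes A_s$, and the $\Delta_s$ combine into a homomorphism $\Delta_\Gamma:\Gamma\to\Gamma_2$. Given $y\in K_*(\Gamma)$, let $y_s$ be the unique element of $K_*(\Gamma\otimes\Gamma)$ with the same image in $K_*(A_s\otimes A_s)$ as $(\Delta_\Gamma)_*y$. The fibre at $s$ is the inductive limit of the restrictions of $\Gamma_2$ to closed neighbourhoods of $s$. By continuity of $K$-theory, $y_s$ and $(\Delta_\Gamma)_*y$ also agree in all nearby fibres. So $y_s$ is locally constant in $s$, hence constant. Thus the class in $K^*(C(G))$ corresponding to $\varphi$ satisfies~\eqref{invt} for $G$.

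By Hodgkin's theorem~\cite{ho}, $K_*(C(G))$ is the exterior algebra over $\bbz$ on $\ell$ odd primitive elements $b_1,\dots,b_\ell$. In particular, a $K$-homology class is determined by its pairings. For $y=b_1\cdots b_\ell$, equation~\eqref{invt} reads
\[
\sum_{J\subseteq\{1,\dots,\ell\}}\pm\langle\varphi,b_{J^c}\rangle\, b_J=\langle\varphi,y\rangle[1],\qquad b_J=\prod_{j\in J}b_j .
\]
So $\varphi$ vanishes on all monomials except $y$, and the solutions of~\eqref{invt} lie in an infinite cyclic group. The Dirac class of $G$ is a solution, being translation invariant. It pairs to $\pm1$ with the Bott class of a small ball, so it generates that group.
\end{proof}

\section{Left multiplication operators}
For $a=C^V_{\zeta,v}$, the product rule for coefficients gives
\begin{equation}\label{comm}
[\partial(x),a]\,C^\lambda_{\zeta',\xi}=C^{V\otimes V_\lambda}_{\zeta\otimes\zeta',\theta},\qquad \theta=x_{V\otimes V_\lambda}(v\otimes\xi)-v\otimes x_\lambda\xi .
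\end{equation}
Let $(v_j)$ be an orthonormal basis of $V$, and write $\theta=\sum v_j\otimes\theta_j$. The right hand side is $\sum_jC^V_{\zeta,v_j}C^\lambda_{\zeta',\theta_j}$. So for a unit vector $\xi$,
\begin{equation}\label{commest}
\|[\partial(x),a]\,C^\lambda_{\zeta',\xi}\|_2\le C\|\theta\|\,\|C^\lambda_{\zeta',\xi}\|_2 .
\end{equation}

\begin{lmma}\label{crit}
Let $x_\lambda\in B(V_\lambda\otimes\bbc^m)$. The commutators of $\partial(x)$ with the coefficients of $V$ are all bounded (respectively compact, zero) if and only if $\|x_{V\otimes V_\lambda}-1\otimes x_\lambda\|$ is bounded in $\lambda$ (respectively tends to zero, vanishes).
\end{lmma}
\begin{proof}
Let $\mathbf u$ be the unitary matrix $(C^V_{v_j,v_k})$. By the expansion just made, $\mathbf u^*[1\otimes\partial(x),\mathbf u]$ preserves each finite dimensional space $V\otimes\clh_\lambda\otimes\bbc^m$. It acts there as $x_{V\otimes V_\lambda}-1\otimes x_\lambda$ tensored with the identity of $\overline V_\lambda$.
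\end{proof}

The next lemma is our substitute for explicit Clebsch--Gordan coefficients.

\begin{lmma}\label{cg}
Fix a unit vector $v\in V_\mu$ of weight $\tau$. For $\lambda\in P_+$, write $v\otimes\xi_\lambda=\sum_\beta y_\beta$, with $y_\beta$ in the isotypic component of type $\lambda+\tau+\beta$.
\begin{enumerate}
\item Only those $\beta\ge0$ occur for which $\tau+\beta$ is a weight of $V_\mu$, and $\|y_\beta\|\le Cq^{(\lambda,\beta)}$.
\item The vector $y_0$ is killed by all the $E_i$. If $E_iv=0$ for $i\in S$, then $\|v\otimes\xi_\lambda-y_0\|\le Cq^{\delta(\lambda)}$.
\end{enumerate}
\end{lmma}
\begin{proof}
Each $y_\beta$ has weight $\lambda+\tau$. This gives the restriction on $\beta$ and the first assertion in part~2. Computing $\|R(v\otimes\xi_\lambda)\|^2$ by (R1) and by (R2), we get
\[
q^{-2(\lambda,\tau)}=\sum_\beta q^{\cas(\mu)+\cas(\lambda)-\cas(\lambda+\tau+\beta)}\|y_\beta\|^2 .
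\]
Now $\cas(\lambda+\tau+\beta)=\cas(\lambda)+2(\lambda,\tau+\beta)+\cas(\tau+\beta)$. Therefore
$\|y_\beta\|^2\le q^{2(\lambda,\beta)+\cas(\tau+\beta)-\cas(\mu)}$, which proves part~1.

Suppose $E_iv=0$ for $i\in S$. If $\beta$ involves some $\alpha_i$ with $i\notin S$, then $(\lambda,\beta)\ge\delta(\lambda)$, and part~1 applies. Let $\beta\neq0$ involve only roots $\alpha_i$ with $i\in S$. For $i\in S$, the element $E_i$ kills $v\otimes\xi_\lambda$, and hence $y_\beta$. For $i\notin S$ it kills $y_\beta$ because $\beta-\alpha_i\not\ge0$. As $y_\beta$ does not have the highest weight of its isotypic component, it is zero.
\end{proof}

\begin{rmrk}\label{bgn}
Take $\mu\ne0$, $\lambda=n\mu$ and $S=\{i:\mu_i=0\}$, and let $V'\subseteq V_\mu$ be the joint kernel of the $E_i$, $i\in S$. Contraction with $\xi_\lambda$ maps the space of highest weight vectors of $V_\mu\otimes V_\lambda$ injectively into $V'$. By part~2 and this bound on dimensions, the projections onto that space and onto $V'\otimes\xi_\lambda$ differ in norm by $O(q^n)$. By part~1, for $v\perp\xi_\mu$ the component of $v\otimes\xi_\lambda$ in $V_{(n+1)\mu}$ is $O(q^n)$. These are the two properties conjectured in~\cite{bgn} (see the introduction there; their parameter is our $q^{-1}$), where they are verified for $SU(N)$ when $\mu$ is regular or a multiple of $\omega_1$. They also hold at $q=1$, with error $O(n^{-1/2})$. Indeed, the expectation of the Casimir operator in $v\otimes\xi_\lambda$ then gives
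$\sum_\beta\bigl(2(\lambda,\beta)+\cas(\tau+\beta)-\cas(\mu)\bigr)\|y_\beta\|^2=0$,
so that $(\lambda,\beta)\|y_\beta\|^2\le C$.
\end{rmrk}

\section{Boundedness of commutators}
All operators in this section act on $L_2(X)$. Call $Y$ \textbf{local} if it is bounded and $Z_\nu YZ_\lambda=0$ for all sufficiently large $|\nu-\lambda|$. The elements of $\cla_X$ are local. An operator satisfying the second condition is a finite sum of weighted shifts in $\lambda$, so it is bounded as soon as $\sup_\lambda\|YZ_\lambda\|<\infty$. In particular, if $g$ is a Lipschitz function on $P_+$ and $Y$ is local, then $[\sum g(\lambda)Z_\lambda,Y]$ is local. Call a local operator $Y$ \textbf{negligible} if $\|YZ_\lambda\|\le Cq^{\delta(\lambda)}$. The negligible operators form a $*$-ideal in the local ones. We write $\equiv$ for equality modulo this ideal.

Let $(t_0)_\lambda$ be the projection onto $\bbc\xi_\lambda$ for $\lambda\in L_+$, and zero for other $\lambda$. Suppose now that $L$ contains a simple root, and fix one, $\alpha_j$. Necessarily $j\notin S$. For $k\ge1$ and $\lambda\in L_+$ with $\lambda_j\ge k$, let $(t_k)_\lambda$ be the rank one partial isometry
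\[
\xi_\lambda\longmapsto \frac{(E_j^*)^k\xi_\lambda}{\|(E_j^*)^k\xi_\lambda\|},
\]
and let $(t_k)_\lambda=0$ for other $\lambda$. This vector has weight $\lambda-k\alpha_j\in L$, and is killed by $E_i$ for $i\ne j$. So it lies in $V_\lambda^H$. Thus the $T_k=\partial(t_k)$ are partial isometries on $L_2(X)$ with orthogonal ranges, and $T_kT_0=T_k$. If $L$ contains no simple root, we use $T_0$ only.

\begin{lmma}\label{units}
For $a\in\cla_X$, the commutators $[T_kT_l^*,a]$ are negligible.
\end{lmma}
\begin{proof}
We first show that
\begin{equation}\label{oneside}
aT_k\equiv T_kaT_0 .
\end{equation}
We may take $a=C^\mu_{\zeta,v}$, with $v\in V_\mu^H$ a unit vector of weight $\tau\in L$. The difference of the two sides is $-[T_k,a]T_0$. By~\eqref{commest}, it suffices to show that
\begin{equation}\label{goal}
\|t_k(v\otimes\xi_\lambda)-v\otimes t_k\xi_\lambda\|\le Cq^{\delta(\lambda)},\qquad\lambda\in L_+ .
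\end{equation}
Since $t_k$ is a contraction, we may assume that $\delta(\lambda)$ is large, so that $\lambda+\tau\in L_+$. In the notation of lemma~\ref{cg}, $t_0(v\otimes\xi_\lambda)=y_0$. That lemma therefore settles the case $k=0$.

Let $k\ge1$. If $\xi$ is a unit vector with $E_j\xi=0$ and $K_j\xi=q_j^n\xi$, the $\mathfrak{sl}_2$ relations give
\[
\|(E_j^*)^k\xi\|^2=\prod_{s=1}^k\frac{q_j^{2-s}[s]_{q_j}}{1-q_j^2}\,\bigl(1-q_j^{2(n-s+1)}\bigr),\qquad k\le n,
\]
where $[s]_q=(q^s-q^{-s})/(q-q^{-1})$. This has two consequences. First, $\|(E_j^*)^k\xi_\lambda\|=\kappa+O(q^{\lambda_j})$, with $\kappa>0$ independent of $\lambda$. Second, by decomposition into $\alpha_j$-strings, the norm of $E_j^*$ on the weight space of weight $\nu-\beta$ in $V_\nu$ has a bound depending on $\beta$ but not on $\nu$. Applying the latter to the vectors $y_\beta$, we get from lemma~\ref{cg} that
\[
(E_j^*)^ky_0=(E_j^*)^k(v\otimes\xi_\lambda)+O(q^{\delta(\lambda)}).
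\]
By~\eqref{cop}, $E_j^*$ acts on $V_\mu\otimes V_\lambda$ as $1\otimes E_j^*+E_j^*\otimes K_j$. On the vectors $(E_j^*)^s\xi_\lambda$ with $s\le k$, which are bounded in $\lambda$, the operator $K_j$ is $O(q^{\lambda_j})$. Hence
\[
(E_j^*)^k(v\otimes\xi_\lambda)=v\otimes(E_j^*)^k\xi_\lambda+O(q^{\lambda_j}).
\]
Finally, $t_k(v\otimes\xi_\lambda)=\|(E_j^*)^k\xi_{\lambda+\tau}\|^{-1}(E_j^*)^ky_0$, and $\lambda_j\ge\delta(\lambda)$. This proves~\eqref{goal}.

Applying~\eqref{oneside} to $a^*$ and taking adjoints gives $T_l^*a\equiv T_0aT_l^*$. Therefore
$aT_kT_l^*\equiv T_kaT_0T_l^*=T_kT_0aT_l^*\equiv T_kT_l^*a$.
\end{proof}

Put $\Omega=\{x\in L\otimes\bbr:|x|=1,\ \delta(x)>0\}$. By~\eqref{ample}, this is a nonempty open convex subset of an affine space of dimension $d-1$. Let $N\ge1$, with $N=1$ if $L$ contains no simple root. For $f\in C_0(\Omega,M_N)$, define
\[
\Phi_N(f)=\sum_{\lambda\in L,\ \delta(\lambda)\ge N}\ \sum_{k,l=0}^{N-1}f_{kl}(\lambda/|\lambda|)\,T_kT_l^*Z_\lambda .
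\]
For each $\lambda$ in the sum, the $T_kT_l^*Z_\lambda$ are matrix units. So $\Phi_N$ is a $*$-homomorphism. Its values are equivariant and commute with $\Dt$.

\begin{lmma}\label{bdd}
Let $a\in\cla_X$. If $f$ is smooth and compactly supported, then $[\Dt\Phi_N(f),a]$ is local. For every $f$, the commutator $[\Phi_N(f),a]$ is compact.
\end{lmma}
\begin{proof}
Let $f$ be smooth and compactly supported. Extend each $f_{kl}$ to a Lipschitz function on the unit sphere of $P\otimes\bbr$ that vanishes unless $\delta(x)\ge\varepsilon$, for some $\varepsilon>0$. The function $g_{kl}(\lambda)=|\lambda|f_{kl}(\lambda/|\lambda|)$ is Lipschitz on $P_+$, and $|g_{kl}(\lambda)|\le C\delta(\lambda)$. Put $G_{kl}=\sum g_{kl}(\lambda)Z_\lambda$. Then $\Dt\Phi_N(f)$ agrees with $\sum G_{kl}T_kT_l^*$ on all but finitely many $\clh_\lambda$. We have
\[
[G_{kl}T_kT_l^*,a]=[G_{kl},a]\,T_kT_l^*+G_{kl}\,[T_kT_l^*,a].
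\]
The first term is local because $g_{kl}$ is Lipschitz. The second is local by lemma~\ref{units}, because $\delta(\lambda)q^{\delta(\lambda)}$ is bounded.

It follows that $\Dt[\Phi_N(f),a]=[\Dt\Phi_N(f),a]-[\Dt,a]\Phi_N(f)$ is bounded. Thus $[\Phi_N(f),a]$ is compact, and the general case follows by density.
\end{proof}

Projections and unitaries that commute with $A_X$ modulo compacts define odd and even Fredholm modules respectively (Paschke's construction, see~\cite{hr}). So $\Phi_N$ induces a homomorphism
\[
\bbz\cong K_{d-1}(C_0(\Omega))\longrightarrow K^d(A_X).
\]
It does not depend on $N$, since the restriction of $\Phi_N$ to the upper left corner equals $\Phi_1$ modulo compacts. Fix a generator on the left, and call its image $[X]$.

By a \textbf{symbol} of size $(N,m)$ we mean a smooth function $\sigma$ from $\Omega$ to the self-adjoint unitaries in $M_N\otimes M_m$, together with a self-adjoint unitary $\sigma_\infty\in M_m$ such that $\sigma=1\otimes\sigma_\infty$ outside a compact set. For even $d$ we require $m$ to be even, $\sigma$ to be off-diagonal for $\bbc^m=\bbc^{m/2}\oplus\bbc^{m/2}$, and $\sigma_\infty=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A symbol has a degree in $K_{d-1}(C_0(\Omega))\cong\bbz$. For odd $d$ it is $[(1+\sigma)/2]-[1\otimes(1+\sigma_\infty)/2]$, and for even $d$ it is the class of the lower left corner of $\sigma$. The following symbols are available.
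\begin{itemize}
\item[(a)] The Bott symbol has degree $1$ and size $(1,2^{\lfloor d/2\rfloor})$.
\item[(b)] Every degree occurs in size $(N,2)$ for large $N$. Indeed, every $K_1$ class comes from a unitary matrix with scalar part $1_N$, and every $K_0$ class from a projection with scalar part $\mathrm{diag}(1_N,0_N)$. These can be taken smooth, and constant outside a compact set.
\item[(c)] If $d=1$, so that $\Omega$ is a point, every degree occurs with $m=1$: take $\sigma=\pm1_N$ and $\sigma_\infty=\pm1$, with independent signs.
\end{itemize}
For a symbol $\sigma$, define operators on $L_2(X)\otimes\bbc^m$ by
\begin{equation}\label{dirac}
F_\sigma=1\otimes\sigma_\infty+(\Phi_N\otimes\id)(\sigma-1\otimes\sigma_\infty),\qquad D_\sigma=(\Dt\otimes1)F_\sigma .
\end{equation}
Note that $N$ does not enter the multiplicity.

\begin{ppsn}\label{constr}
The operator $D_\sigma$ is an equivariant Dirac operator of multiplicity $m$ and parity $d$, with $|D_\sigma|=\Dt\otimes1$ and class $(\deg\sigma)[X]$. The spectral triple is regular and $\dim(G/H)$-summable.
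\end{ppsn}
\begin{proof}
Since $\Phi_N$ is a $*$-homomorphism, $F_\sigma$ is a self-adjoint unitary, and it commutes with $\Dt\otimes1$. So $|D_\sigma|=\Dt\otimes1$, and $F_\sigma$ is the sign of $D_\sigma$ up to finite rank. This identifies the class, because the constant $1\otimes\sigma_\infty$ gives a degenerate module. By lemma~\ref{bdd}, $[D_\sigma,a]$ is local for $a\in\cla_X$. Regularity means that $a$ and $[D_\sigma,a]$ have bounded iterated commutators with $|D_\sigma|$. It holds because $[\Dt,\cdot\,]$ preserves locality.

The dimensions of $V_\lambda$ and $V_\lambda^H$ are the classical ones, and the Laplacian of $G/H$ has eigenvalue $\cas(\lambda)\asymp|\lambda|^2$ on the isotypic component of type $\lambda$. By Weyl's law, the number of eigenvalues of $\Dt$ in $[0,t]$ is comparable to $t^{\dim G/H}$ for large $t$.
\end{proof}

\section{The index pairing}
We will restrict $[X]$ to a torus sitting in a corner of $A_X$. The corner comes from the top Schubert cell, and the elements used below are those of Soibelman (\cite{so}, see also~\cite[\S2]{nt3}). We derive the properties we need.

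Let $\eta_\mu$ be a unit lowest weight vector of $V_\mu$, and let $\zeta,\xi\in V$ be weight vectors. Since the flip composed with $R$ is an intertwiner, (R1) gives
\begin{equation}\label{qcomm}
C^\mu_{\eta_\mu,\xi_\mu}\,C^V_{\zeta,\xi}=q^{(\wt\xi,\mu)-(\wt\zeta,w_0\mu)}\,C^V_{\zeta,\xi}\,C^\mu_{\eta_\mu,\xi_\mu}.
\end{equation}
Put $c_\lambda=q^{-(2\rho,\lambda)}C^\lambda_{\eta_\lambda,\xi_\lambda}$. Its adjoint is a coefficient of the dual module, with weights $-w_0\lambda$ and $-\lambda$. By~\eqref{qcomm}, all the $c_\lambda$ and $c_\lambda^*$ commute with each other. We choose the phases of the $\eta_\lambda$ so that $c_\lambda=\prod c_{\omega_i}^{\lambda_i}$. From~\eqref{orth},
\begin{equation}\label{moments}
h(c_\lambda^*c_\lambda)=\prod_{\alpha>0}\frac{1-q^{2(\rho,\alpha)}}{1-q^{2(\lambda+\rho,\alpha)}}\le1 .
\end{equation}
As $(c_\lambda^*c_\lambda)^n=c_{n\lambda}^*c_{n\lambda}$ and $h$ is faithful, $\|c_\lambda\|\le1$. For $\lambda\in L_+$ we have $c_\lambda\in\cla_X$, and only the roots outside the span of $\{\alpha_i:i\in S\}$ contribute to~\eqref{moments}. As $\delta(\lambda)\to\infty$ in $L_+$, the product tends to $\vartheta=\prod(1-q^{2(\rho,\alpha)})>0$, taken over these roots.

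\begin{lmma}\label{corner}
There is a projection $e\in A_X$ with $h(e)=\vartheta$ and the following properties.
\begin{enumerate}
\item The map $\lambda\mapsto ec_\lambda$ on $L_+$ extends to a homomorphism $\lambda\mapsto u_\lambda$ from $L$ to the unitary group of $eA_Xe$.
\item The vectors $\epsilon_\lambda=\vartheta^{-1/2}u_\lambda\in L_2(X)$, $\lambda\in L$, are orthonormal.
\item If $\lambda\in L_+$ and $\zeta\in V_\lambda$ is orthogonal to $\eta_\lambda$, then $eC^\lambda_{\zeta,\xi_\lambda}=0$.
\end{enumerate}
\end{lmma}
\begin{proof}
Take $\gamma$ as in~\eqref{ample}. Expanding the denominators of~\eqref{moments} in geometric series, we get
\[
h\bigl((c_\gamma^*c_\gamma)^n\bigr)=\sum_{k\ge0}\vartheta_kq^{2kn}\quad(n\ge0),\qquad \vartheta_k\ge0,\quad\vartheta_0=\vartheta .
\]
So the spectral measure of $c_\gamma^*c_\gamma$ in the state $h$ has mass $\vartheta_k$ at $q^{2k}$, and no other mass. Since $h$ is faithful, $1$ is an isolated point of the spectrum. Let $e$ be the corresponding spectral projection.

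For $\lambda\in L_+$, choose $n$ with $n\gamma-\lambda\in L_+$. Then $ec_\lambda$ and $ec_{n\gamma-\lambda}$ are commuting normal contractions whose product is unitary in $eA_Xe$. Hence both are unitary there. As $L=L_+-L_+$, part~1 follows. Right translation by the maximal torus preserves $h$ and $e$, and $u_\lambda$ has weight $\lambda$ for this action. This gives part~2.

For part~3, we may assume that $\zeta$ has weight $w_0(\lambda-\beta)$ with $0\ne\beta\ge0$. Since $F_i\xi_\lambda=0$ for $i\in S$, the weight $\beta$ involves some $\alpha_i$ with $i\notin S$. So $(\beta,\gamma)\ge1$. For $b=C^\lambda_{\zeta,\xi_\lambda}$, equation~\eqref{qcomm} says $c_\gamma b=q^{(\beta,\gamma)}bc_\gamma$. Therefore $\|eb\|=\|ec_\gamma^nb\|\le q^n\|b\|$ for all $n$.
\end{proof}

\begin{ppsn}\label{index}
The class $[X]$ pairs to $1$ with some element of $K_d(A_X)$.
\end{ppsn}
\begin{proof}
The $u_\lambda$ define a homomorphism $\iota:C(\widehat L)\to eA_Xe$, where $\widehat L$ is the $d$-torus dual to $L$. Let $\sigma$ be the Bott symbol, so that $N=1$. Then $\iota^*[X]$ is represented by $eF_\sigma e$ on $eL_2(X)\otimes\bbc^m$. The $\epsilon_\lambda$ span a reducing subspace $\ell_2(L)\cong L_2(\widehat L)$, on which $\iota$ is the usual representation.

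For $\lambda\in L_+$, the operator $T_0Z_\lambda$ is the projection onto $\{C^\lambda_{\zeta,\xi_\lambda}:\zeta\in V_\lambda\}$. By lemma~\ref{corner}, $e$ sends $c_\lambda$ to $\vartheta^{1/2}\epsilon_\lambda$ and kills the orthogonal complement of $c_\lambda$ in this space. Hence, for $f\in C_0(\Omega)$,
\[
e\,\Phi_1(f)\,e=\sum_{\lambda\in L,\ \delta(\lambda)\ge1}f(\lambda/|\lambda|)\,\frac{\vartheta}{h(c_\lambda^*c_\lambda)}\,|\epsilon_\lambda\rangle\langle\epsilon_\lambda| .
\]
The fraction is bounded, and tends to $1$ as $\delta(\lambda)\to\infty$. If $\lambda\to\infty$ with $\delta(\lambda)$ bounded, then $f(\lambda/|\lambda|)\to0$. So dropping the fraction is a compact perturbation.

Extend $\sigma$ by $\sigma_\infty$ to the unit sphere $\mathbb S$ of $L\otimes\bbr$. We have shown that, modulo compacts, $eF_\sigma e$ is the direct sum of the Fourier multiplier $\sigma(\lambda/|\lambda|)$ on $L_2(\widehat L)\otimes\bbc^m$ and the constant $1\otimes\sigma_\infty$ on the complement. The second summand is degenerate.

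Fourier multipliers give a homomorphism $K_{d-1}(C(\mathbb S))\to K^d(C(\widehat L))$ that vanishes on constants. Modulo constants, $K_{d-1}(C(\mathbb S))$ is infinite cyclic. It is generated by $\sigma$, since $\Omega$ is an open cell in $\mathbb S$, and also by Clifford multiplication~\cite{abs}. So $\iota^*[X]$ is, up to sign, the class of the Dirac operator of the flat torus $\widehat L$. That class pairs to $\pm1$ with the Bott class of a small ball.
\end{proof}

\section{Characterization of $|D|$ and $\mathrm{sign}\,D$}
In this section and the next, $X=G_q$. The following bound is given for $SU_q(\ell+1)$ in~\cite{cp2}.

\begin{ppsn}\label{growth}
If $D$ is an equivariant Dirac operator on $L_2(G_q)\otimes\bbc^m$, then $|D|\le a+b\,\Dt\otimes1$ for some positive reals $a,b$. In particular, $D$ is not $p$-summable for any $p<\dim G$.
\end{ppsn}
\begin{proof}
Write $D=\partial(x)$. Since $V_{\lambda+\omega_i}\subseteq V_{\omega_i}\otimes V_\lambda$, lemma~\ref{crit} gives $\|x_{\lambda+\omega_i}\|\le\|x_\lambda\|+C$. Hence $\|x_\lambda\|\le\|x_0\|+C|\lambda|$. The eigenvalues of $\Dt$ were counted in the proof of proposition~\ref{constr}.
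\end{proof}

To study the sign we count dimensions in the representation ring. This takes the place of the paths used in~\cite{cp2}, and needs no choice of basis.

\begin{thm}\label{sign}
Assume $\ell\ge2$. Let $\partial(x)$ be an equivariant projection on $L_2(G_q)\otimes\bbc^m$ that commutes with $A$ modulo compacts. Then there is an integer $k$, $0\le k\le m$, such that
\[
\rank x_\lambda=k\dim V_\lambda\quad\text{for all but finitely many }\lambda .
\]
In particular, the sign of an equivariant Dirac operator on $L_2(G_q)$ equals $I$ or $-I$ up to finite rank.
\end{thm}
\begin{proof}
The representation ring $\mathcal R$ of $G_q$ is that of $G$. It is the polynomial ring $\bbz[z_1,\dots,z_\ell]$, where $z_i=[V_{\omega_i}]-\dim V_{\omega_i}$. Define an additive map $r:\mathcal R\to\bbz$ by $r([V])=\rank x_V$. By lemma~\ref{crit}, the projections $x_{V_{\omega_i}\otimes V_\lambda}$ and $1\otimes x_\lambda$ are at distance less than $1$ for almost all $\lambda$, and then they have equal rank. That is,
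\[
r(z_i[V_\lambda])=0\quad\text{for all but finitely many }\lambda .
\]
Let $\inv:\mathcal R\to\bbz$ be the multiplicity of the trivial representation. By Schur's lemma, an additive map $\mathcal R\to\bbz$ that vanishes on almost all $[V_\lambda]$ has the form $y\mapsto\inv(gy)$ for a unique $g\in\mathcal R$. So there are $g_i\in\mathcal R$ with $r(z_iy)=\inv(g_iy)$ for all $y$.

Computing $r(z_iz_jy)$ in two ways gives $z_jg_i=z_ig_j$. As $\ell\ge2$, the prime $z_1$ divides $z_2g_1$, so $g_1=z_1g$ for some $g$. It follows that $g_i=z_ig$ for every $i$. Thus the map $y\mapsto r(y)-\inv(gy)$ vanishes on the ideal generated by the $z_i$, which is the kernel of $\dim:\mathcal R\to\bbz$. It therefore equals $k\dim$ for an integer $k$. Since $\inv(g[V_\lambda])=0$ for almost all $\lambda$, the formula follows, and it forces $0\le k\le m$.

The positive spectral projection of an equivariant Dirac operator satisfies the hypothesis. When $m=1$, either $x_\lambda=0$ for almost all $\lambda$, or $x_\lambda=1$ for almost all $\lambda$.
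\end{proof}

\section{Characterization of the $K$-homology class}
\begin{thm}\label{main}
Let $G$ be a simply connected compact semisimple Lie group of rank $\ell$, and let $0<q<1$ and $m\ge1$.
\begin{enumerate}
\item Suppose that $\ell=1$, or that $\ell$ is odd and $m\ge2$, or that $\ell$ and $m$ are both even. Then the classes of the equivariant Dirac operators on $L_2(G_q)\otimes\bbc^m$ are exactly the integer multiples of $[G_q]$. Each of them is the class of a regular, $\dim G$-summable triple with $|D|=\Dt\otimes1$. This $D$ is optimal: every equivariant Dirac operator $D'$ on the same space satisfies $|D'|\le a+b|D|$ for some positive reals $a,b$.
\item In all other cases, every equivariant Dirac operator on $L_2(G_q)\otimes\bbc^m$ has zero class.
\end{enumerate}
\end{thm}
\begin{proof}
Take $S=\emptyset$ and $L=P$. Then $L$ contains the simple roots, so every $N$ is allowed in section~5. By propositions~\ref{constr} and~\ref{cyclic}, $[X]$ is an integer multiple of $[G_q]$. By proposition~\ref{index}, that integer is $\pm1$.

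The symbols in~(b) now give every multiple of $[G_q]$ with $m=2$, and those in~(c) do so with $m=1$ when $\ell=1$. To increase $m$ without changing the class, add copies of $\Dt$ if $\ell$ is odd, and of $\Dt\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if $\ell$ is even. No other classes occur, by proposition~\ref{cyclic}. The remaining assertions of part~1 are propositions~\ref{constr} and~\ref{growth}.

For part~2, the case $\ell\ge3$ odd, $m=1$, follows from theorem~\ref{sign}. The other case is $\ell$ even and $m$ odd. An odd triple then has zero class, because $\bbz[G_q]\subseteq K^0(A)$. There are no even triples. Indeed, lemma~\ref{crit} with $\lambda=0$ shows that a grading has the form $1\otimes\chi$ with $\chi\in M_m$. The two eigenspaces of $\chi$ have different dimensions. So an equivariant operator anticommuting with $1\otimes\chi$ has a kernel in every $\clh_\lambda\otimes\bbc^m$, and its resolvent is not compact.
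\end{proof}

\begin{rmrk}
The operators at the end of section~8 of~\cite{cp2} have the form $D=\sum_kD_k\otimes\gamma_k$. Here the $\gamma_k$ are anticommuting self-adjoint unitaries, and the $D_k$ are simultaneously diagonal and positive, with $C^{-1}\Dt\le\sum D_k\le C\Dt$. Put $D(s)=(1-s)D+s\Dt\otimes\gamma_1$. By positivity of the $D_k$, the operator $|D(s)|$ is comparable to $\Dt\otimes1$ uniformly for $s\in[0,1]$. So the bounded transforms form a norm continuous path of Fredholm modules. The module at $s=1$ is a compact perturbation of a degenerate one. Hence these operators have zero class, which answers the question left open in~\cite{cp2}.
\end{rmrk}

\section{Quantum homogeneous spaces}
We return to a general pair $(S,L)$ satisfying~\eqref{ample}.

\begin{thm}\label{homog}
Let $X=G_q/H_q$ and $d=\rank L$. There is a class $[X]\in K^d(A_X)$, pairing to $1$ with an element of $K_d(A_X)$, with the following properties.
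\begin{enumerate}
\item It is the class of an equivariant Dirac operator of multiplicity $2^{\lfloor d/2\rfloor}$. For $d=1$ one can take the operator $\pm\Dt(2T_0-I)$ on $L_2(X)$ itself.
\item If $L$ contains a simple root, every integer multiple of $[X]$ is the class of an equivariant Dirac operator of multiplicity $2$.
\end{enumerate}
All these triples are regular and $\dim(G/H)$-summable, with $|D|=\Dt\otimes1$.
\end{thm}
\begin{proof}
Apply propositions~\ref{constr} and~\ref{index} to the symbols in~(a) and~(b). When $d=1$, the operator $\Phi_1(1)$ agrees with $T_0$ except on $\clh_0$, where $\Dt$ vanishes. So~\eqref{dirac} gives the stated formula.
\end{proof}

For any nonzero dominant weight $\gamma$, the choice $S=\{i:\gamma_i=0\}$, $L=\bbz\gamma$ has $d=1$, and $G/H$ is the orbit of a highest weight vector in the representation of highest weight $\gamma$. For $G=SU(\ell+1)$, $\ell>1$, and $\gamma=\omega_1$, we recover the operator of~\cite{cp2,cp3} on $S_q^{2\ell+1}$, up to sign and conventions. The same formula now covers the quantum quaternion spheres, the quantum Stiefel manifolds of real $2$-frames, and the highest weight orbits of the exceptional groups. Part~2 applies to all the quantum Stiefel manifolds $SU_q(n)/SU_q(k)$ and $Sp_q(n)/Sp_q(k)$ with $n-k\ge2$, since there $\alpha_1\in L$.

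Theorem~\ref{homog} is an existence theorem only. For a proper homogeneous space we have not proved that the multiplicity is minimal when $d\ge2$, nor that $\Dt$ is optimal.

\end{document}
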